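# Global behaviour of bistable solutions for gradient systems on the line, without discreteness of speeds or profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parabolic systems $u_t=-\nabla V(u)+u_{xx}$ on the real line, where $u$ is vector-valued and $V$ is coercive and of class $C^2$. Risler proved, under five generic hypotheses on $V$, that every bistable solution approaches two stacked families of travelling fronts separated by a family of standing profiles. He asked whether the hypothesis on the set of front speeds can be removed. We show that it can, and we weaken two of the other four. If the profiles are allowed to drift, the travelling part of the description holds under a single hypothesis, which is also necessary: every wave invading a stable state is bistable. The main tool is a corrected weighted energy, which is exactly monotone for a front that follows another one.

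## 1 Introduction

We study the large-time behaviour of solutions of
$$u_t=-\nabla V(u)+u_{xx},\qquad x\in\mathbb R,\quad u(x,t)\in\mathbb R^d. \tag{1.1}$$
For every speed $c$, this system has a formal Lyapunov functional:
$$\mathcal E_c[u](t)=\int_{\mathbb R} e^{c(x-ct)}\Big(\tfrac12|u_x|^2+V(u)\Big)dx,\qquad \frac{d}{dt}\mathcal E_c[u]=-\int_{\mathbb R}e^{c(x-ct)}|u_t+cu_x|^2dx. \tag{1.2}$$

For $d=1$, convergence to fronts and to stacked families of fronts goes back to Fife and McLeod [3, 4]. Comparison and zero-number arguments have since given a very general theory of such "propagating terraces" [2, 11]. These tools are not available for systems. The functionals (1.2) were exploited instead by Muratov [9], by Gallay and Risler [6], and by Risler [12], who proved that the first invasion of a stable state takes place through travelling fronts; see also [5, 10].

The most complete description known to us is that of Risler [14], which builds on [13]. It covers all bistable solutions under five hypotheses on $V$, whose genericity is proved in [8]. Two of them are discreteness conditions on the speeds and on the profiles of waves, and they are hard to check for a given potential.

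The condition on the speeds is needed in [14] for a front that follows another one. Ahead of such a front, the solution is near a minimum point only on an interval whose length may grow arbitrarily slowly. The energy (1.2) has to be truncated there, and the resulting error need not be integrable in time. In [14] this is handled by working at speeds for which no wave exists, so these speeds must be dense.

We use a different mechanism. The error is exponentially small in the distance between the two fronts. In a frame whose speed differs from that of the leading front, this distance can stay nearly constant only if the second front moves, and motion costs dissipation. Two correction terms turn this remark into a monotonicity formula (Lemma 5), whose sign identifies both the speed and the shape of the second front. The formula also applies on finite time intervals. This allows us to treat a front that repeatedly splits and recombines, and hence to dispense with the discreteness of profiles.

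Several ingredients come from earlier work.

- The escape point, and the principle that negative energy forces invasion, are from [9, 6, 12]. Identity (8.2) is Muratov's.
- The control of motion by dissipation is in the spirit of [5, 10].
- The dichotomy between invasion and relaxation, and the argument of §6.1, are from [14].
- The connectedness argument of §7 is from [12, 13], and §6.3 adapts a continuity argument of [13].
- Discarding a thin set of times is in the spirit of [7].

## 2 Assumptions, notation, and statement of the results

### 2.1 Semi-flow, minimum points, bistable solutions

Throughout, $V\in C^2(\mathbb R^d,\mathbb R)$ satisfies
$$\liminf_{|v|\to\infty}\frac{v\cdot\nabla V(v)}{|v|^2}>0.$$
Solutions with initial data in $H^1_{\rm ul}(\mathbb R)$ are then global and bounded [14, §3.1].

Let $\mathcal M$ be the set of critical points at which $D^2V$ is positive definite. For each $m\in\mathcal M$, fix positive numbers $\delta=\delta(m)$ and $\lambda=\lambda(m)$ such that
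$$D^2V(v)\ge\lambda\quad\text{for } |v-m|\le2\delta .$$
Let $\mathcal M^*\supset\mathcal M$ be the set of critical points whose value belongs to $V(\mathcal M)$.

A solution is *stable close to $m\in\mathcal M$ at the right end* if $\limsup_{x\to+\infty}|u(x,t)-m|\to0$ as $t\to\infty$. It is *bistable* if it is stable close to points $m_-,m_+\in\mathcal M$ at the left and right ends respectively.

### 2.2 Profiles and asymptotic patterns

A *profile of speed $c$* is a bounded solution on $\mathbb R$ of $\phi''+c\phi'=\nabla V(\phi)$. Let $\Phi_c(p)$ be the set of nonconstant profiles tending to $p$ at $+\infty$. Let $\Phi_c(p',p)$ be the subset of those tending to $p'$ at $-\infty$. If $c\ne0$ and $p,p'\in\mathcal M$, such a profile is a *bistable front*. An element of $\Phi_c(p)$ is *normalized* if $|\phi(0)-p|=\delta(p)$ and $|\phi-p|\le\delta(p)$ on $[0,\infty)$.

An *asymptotic pattern* connecting $m_-$ to $m_+$ is a function
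$$\mathcal P(x,t)=m_++\sum_{i=1}^k\big[\phi_i(x-x_i(t))-p_{i-1}\big],\qquad k\ge0,$$
with the following properties:

- $p_0=m_+$, $p_k=m_-$, and $\phi_i\in\Phi_{s_i}(p_i,p_{i-1})$ with $s_1\ge\dots\ge s_k$;
- $\phi_i$ is a bistable front if $s_i\neq0$, and $p_i,p_{i-1}\in\mathcal M^*$ if $s_i=0$;
- $x_i$ is of class $C^1$, $x_i'\to s_i$, and $x_i-x_{i+1}\to+\infty$.

The terms with negative, zero and positive speed form the left, standing and right terraces. When $\mathcal M^*=\mathcal M$, this is the bistable asymptotic pattern of [14].

### 2.3 Hypotheses on the potential

The five hypotheses of [14] are the following.

- **(only-bist)** For $m\in\mathcal M$ and $c>0$, every element of $\Phi_c(m)$ is a bistable front.
- **(disc-vel)** For $m\in\mathcal M$, the set $\{c>0:\Phi_c(m)\ne\emptyset\}$ has empty interior.
- **(disc-front)** For $m\in\mathcal M$ and $c>0$, the set of pairs $(\phi(0),\phi'(0))$, with $\phi$ a normalized element of $\Phi_c(m)$, is totally disconnected. The same holds for normalized profiles of speed $0$ connecting two points of $\mathcal M^*$.
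- **(crit-val)** $V$ has finitely many critical values.
- **(only-min)** $\mathcal M^*=\mathcal M$.

We replace the last two by weaker conditions.

- **(fin)** $V(\mathcal M)$ contains no infinite strictly decreasing sequence.
- **(weak-min)** For every $p\in\mathcal M^*$ there is $\delta(p)>0$ such that $(v-p)\cdot\nabla V(v)>0$ for $0<|v-p|\le\delta(p)$.

Condition (weak-min) allows degenerate minimum points. By Lemma 9, profiles cross small spheres around these points transversally, so (disc-front) does not depend on the choice of the radii.

### 2.4 Main results

**Theorem 1 (global asymptotic behaviour).** *Assume (only-bist), (disc-front), (fin) and (weak-min). For every bistable solution $u$ there is an asymptotic pattern $\mathcal P$ such that*
$$\sup_{x\in\mathbb R}|u(x,t)-\mathcal P(x,t)|\to0\quad\text{as }t\to\infty .$$

In particular, the main theorem of [14] holds without (disc-vel). This answers the first of the "additional questions" of that paper. The next two theorems make no discreteness assumption at all.

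**Theorem 2 (resolution into bistable fronts).** *Assume (only-bist). Let $u$ be stable close to $m_0\in\mathcal M$ at the right end. There exist $N\in\{0,1,\dots,\infty\}$, speeds $c_1>c_2>\dots>0$, and points $m_1,m_2,\ldots\in\mathcal M$, indexed by $j\le N$, such that $V(m_0)>V(m_1)>\cdots$ and $c_j\to0$ if $N=\infty$. With the conventions $c_0=+\infty$ and $c_{N+1}=0$, the following hold.*

1. *If $c_{j+1}<a<b<c_j$, then $\sup_{at\le x\le bt}|u-m_j|\to0$. For $j=0$ one may take $b=+\infty$.*
2. *If $j\ge1$ and $c_{j+1}<a<c_j<b<c_{j-1}$, then $\sup_{at\le x\le bt}|u_t+c_ju_x|\to0$. Moreover, every sequence $t_n\to\infty$ has a subsequence along which*
$$\sup_{at_n\le x\le bt_n}\Big|u(x,t_n)-m_{j-1}-\sum_{i=1}^k\big[\phi_i(x-x_{i,n})-p_{i-1}\big]\Big|\to0 .$$
*Here the $\phi_i\in\Phi_{c_j}(p_i,p_{i-1})$ are bistable fronts, $p_0=m_{j-1}$, $p_k=m_j$, $x_{i,n}/t_n\to c_j$, and $x_{i,n}-x_{i+1,n}\to+\infty$.*

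*Conversely, if (only-bist) fails, this conclusion fails for some solution stable at the right end.*

By the symmetry $x\mapsto-x$, the same statement holds at the left end.

**Theorem 3 (relaxation behind the fronts).** *Assume (only-bist). Let $u$ be a bistable solution for which $N$ is finite at both ends, as is always the case under (fin). Let $m_l,m_r$ be the last minimum points on the left and on the right. Let $\gamma>0$ be smaller than all the speeds in absolute value.*

1. *We have $V(m_l)=V(m_r)=:V_0$, and $\sup_{|x|\le\gamma t}|u_t|\to0$.*
2. *There is $\Lambda(t)=o(\sqrt t)$ such that $u\to m_l$ uniformly on $[-\gamma t,-\Lambda(t)]$ and $u\to m_r$ uniformly on $[\Lambda(t),\gamma t]$.*
3. *There is a set $\mathcal B\subset[1,\infty)$ with $\int_{\mathcal B}dt/t<\infty$ such that, as $t\to\infty$ outside $\mathcal B$,*
$$\int_{-\gamma t}^{\gamma t}|u_x|^2dx=O(1),\qquad\sup_{|x|\le\gamma t}\Big|\tfrac12|u_x|^2-V(u)+V_0\Big|\to0 .$$
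*Hence every local limit of translates of $u$, at such times and at points of $[-\gamma t,\gamma t]$, is a stationary solution that approaches the critical points of level $V_0$ at both ends.*
4. *If every critical point of level $V_0$ is a local minimum point, possibly degenerate or non-isolated, one may take $\mathcal B=\emptyset$.*

Conclusion 1 is the relaxation result of [14]. We include its short proof.

### 2.5 Comments and additional questions

**An explicit class.** Suppose that every critical point with value at most $\sup_{\mathcal M}V$ belongs to $\mathcal M$. This is the case for two nondegenerate wells lying below all other critical points. Then (only-bist) holds by §8.1, and so do (fin) and (only-min). Theorems 2 and 3 therefore apply with $\mathcal B=\emptyset$, with nothing to check about the profiles. This includes rotation-invariant potentials whose fronts come in circles, for which (disc-front) fails.

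**Hypothesis (only-min) cannot simply be deleted from [14].** Take $d=1$ and $V(v)=v^4(1-v^2)^2$. Then $\mathcal M=\{\pm1\}$ consists of global minimum points, so no wave of positive speed invades them, and the other four hypotheses hold. No nonconstant stationary solution connects two points of $\mathcal M$. A bistable solution connecting $-1$ to $1$ therefore approaches no pattern made of bistable profiles. Theorem 1 does apply to it, with kinks through the degenerate minimum point $0$. See [1] for the motion of such kinks.

**What is not proved.** We do not know whether $\mathcal B$ can be taken empty when the level $V_0$ contains a saddle point. We do not describe the region $|x|=o(t)$ when $N=\infty$. Without (disc-front), the fronts in Theorem 2, and their number $k$, may depend on the subsequence.

### 2.6 Organization of the paper

Section 3 contains preliminaries. Section 4 proves the monotonicity formula and its main consequence. Theorems 2, 3 and 1 are proved in Sections 5, 6 and 7 respectively. Section 8 collects facts about profiles and is independent of Sections 4–7.

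## 3 Preliminaries

### 3.1 Limit solutions

Fix a solution $u$. Both $u_x$ and $u_t$ solve a linear parabolic system with bounded coefficients. After changing the origin of time, we may thus assume that $u,u_x,u_t,u_{xx},u_{xt}$ are bounded and uniformly Hölder continuous on $\mathbb R\times[0,\infty)$.

If $t_n\to\infty$, a subsequence of $u(x_n+\cdot,t_n+\cdot)$ converges locally uniformly, with these derivatives, to an entire solution. We call it a *limit solution along* $(x_n,t_n)$. A limit solution *along a curve* $Y$ is one along $(Y(t_n),t_n)$ for some $t_n\to\infty$. It is a *wave of speed $c$* if it equals $\phi(x-ct)$; constants are included.

Constants $C$ may depend on $V$, $u$ and other fixed data, but never on $t$ or $n$.

### 3.2 Linear estimates near a minimum point

Let $m\in\mathcal M$, and translate so that $m=0$. Let $\pi$ be the radial projection onto $\{|v|\le\delta\}$, and set
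$$A(v)=\int_0^1D^2V(s\,\pi v)\,ds,\qquad g(v)=A(v)v-\nabla V(v).$$
The symmetric matrix $A$ is bounded and continuous, and $A\ge\lambda$. The function $g$ vanishes for $|v|\le\delta$. It is locally Lipschitz, since $A(v)v=\delta^{-1}|v|\nabla V(\pi v)$ for $|v|\ge\delta$. System (1.1) reads
$$u_t=u_{xx}-A(u)u+g(u).$$
If $z_t=z_{xx}-A(u)z+S$, Kato's inequality gives, in the sense of distributions,
$$|z|_t-|z|_{xx}+\lambda|z|\le|S|. \tag{3.1}$$
The parabolic comparison principle is applied only to this scalar inequality.

**Lemma 1 (finite invasion speed).** *If $u$ is stable close to $m$ at the right end, there is $\gamma_0>0$ such that $\sup_{x\ge\gamma_0t}|u-m|\to0$.*

*Proof.* We have $|g(u)|\le C_0(|u|-\delta)_+$. At some time $t_1$, we have $|u|\le\delta+Ce^{-x}$ on $\mathbb R$. By (3.1) and comparison,
$$|u|\le\delta e^{-\lambda(t-t_1)}+Ce^{-x+(1+C_0)(t-t_1)}\quad\text{for }t\ge t_1.\qquad\square$$

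**Lemma 2 (plateaus).** *Let $Y_1<Y_2$ be $C^1$ functions with bounded derivatives. Assume $|u-m|\le\delta$ on $[Y_1(t),Y_2(t)]$ for all large $t$. Then, for some $\beta>0$ and on that interval,*
$$|u-m|\le C\big(e^{-\beta(x-Y_1)}+e^{-\beta(Y_2-x)}\big).$$

*Proof.* If $\beta^2+\beta\sup|Y_i'|\le\lambda$, the right-hand side is a supersolution of (3.1) with $S=0$. $\square$

### 3.3 Tracking a profile

**Lemma 3 (tracking).** *Let $c\ge0$ and $p\in\mathcal M$. Under (weak-min), we also allow $c=0$ and $p\in\mathcal M^*$. Let $y_-<y_+$ be continuous functions of $t$. Assume that:*

- *limit solutions along points of $[y_-,y_+]$ are waves of speed $c$;*
- *those along $y_-$ are constant, and those along $y_+$ equal $p$.*

*Then one of the following holds.*

(a) *$u\to p$ uniformly on $[y_-,y_+]$.*

(b) *The function $X(t)=\max\{x\in[y_-,y_+]:|u-p|\ge\delta(p)\}$ is defined and $C^1$ for large $t$. Limit solutions along $X$ have normalized profiles in $\Phi_c(p)$, and $|X'-c|\le C|u_t+cu_x|(X,t)\to0$.*

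*Proof.* Let $T$ be the closed set of times at which $X$ is defined. Along $t_n\to\infty$ in $T$, we have $y_+-X\to\infty$. A limit profile along $(X(t_n),t_n)$ therefore satisfies $|\phi(0)-p|=\delta$ and $|\phi-p|\le\delta$ on $[0,\infty)$.

By Lemma 9, it is a normalized element of $\Phi_c(p)$, and $(\phi(0)-p)\cdot\phi'(0)<0$. Since it is nonconstant, $X-y_-\to\infty$. Thus, for large $t\in T$, the point $X(t)$ is interior and $(u-p)\cdot u_x\le-1/C$ there.

The implicit function theorem gives a local $C^1$ branch of solutions of $|u-p|=\delta$. It coincides with $X$, because $|u-p|<\delta$ on $(X(t),y_+(t)]$. Hence $T$ is open near $+\infty$, and it contains either all large times or none.

In the first case, $X'=-\dfrac{(u-p)\cdot u_t}{(u-p)\cdot u_x}$, which gives (b). In the second case, every limit profile stays within $\delta$ of $p$, so it equals $p$ by Lemma 9. $\square$

## 4 Invasion implies convergence

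This section uses no hypothesis on $V$ other than coercivity.

### 4.1 Definitions and hypotheses

Let $m\in\mathcal M$, and let $Y$ be a $C^1$ function with $Y'(t)\to c_Y>0$. The *escape point* of $(m,Y)$ is
$$X(t)=\sup\{x\le Y(t):|u(x,t)-m|>\delta\}\in[-\infty,Y(t)].$$
We consider two situations.

- **(far)** $Y-X\to\infty$, and $\alpha:=\limsup X(t)/t$ is positive.
- **(return)** $\liminf(Y-X)<\infty$, and all limit solutions along $Y$ are waves of speed $c_Y$. Moreover, if the profile of such a wave satisfies $|\phi-m|\le\delta$ on $(-\infty,0]$, then $|\phi(0)-m|\le\delta/2$. In this case we set $\alpha:=c_Y$.

In both cases $0<\alpha\le c_Y$.

### 4.2 Statement

**Proposition 1 (invasion implies convergence).** *Assume (far) or (return). Let $t_n\to\infty$ satisfy $Y(t_n)-X(t_n)\to\infty$. Then $X(t_n)$ is finite for large $n$, and:*

1. *every limit solution along $(X(t_n),t_n)$ is a wave of speed $\alpha$, with a normalized profile in $\Phi_\alpha(m)$;*
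2. *if $x_n-X(t_n)\to\infty$ and $Y(t_n)-x_n\to\infty$, every limit solution along $(x_n,t_n)$ equals $m$.*

We normalize $m=0$ and $V(0)=0$. Changing the origin of time, we assume that $Y'\ge0$ and $\alpha^2-\alpha Y'\le\lambda/2$ for all $t\geq0$.

### 4.3 Splitting the solution

We separate the effects of the two sides of the interval $[X,Y]$. Write $u=w+z$, where $w,z$ are the bounded solutions of
$$w_t=w_{xx}-A(u)w+\mathbf 1_{x<Y}\,g(u),\qquad z_t=z_{xx}-A(u)z+\mathbf 1_{x\ge Y}\,g(u).$$
The initial condition is $w(x,0)=\zeta(x-Y(0))u(x,0)$, where $\zeta$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The source term of $w$ is supported in $\{x\le X\}$.

Define $P(t)$ by
$$e^{\alpha P(t)}=e^{(\alpha^2-\lambda)t}e^{\alpha Y(0)}+\int_0^te^{(\alpha^2-\lambda)(t-s)}e^{\alpha X(s)}ds. \tag{4.1}$$
Fix $\beta>0$ with $\beta^2+\beta\sup Y'\le\lambda/2$. Comparison in (3.1) gives
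$$|w|+|z|\le C,\qquad|z|\le Ce^{\beta(x-Y)},\qquad|w|\le Ce^{-\alpha(x-P)}. \tag{4.2}$$
Thus $P$ locates the tail of $w$. With $\rho=e^{\alpha(P-Y)}$, we have almost everywhere
$$P'=\alpha-\frac\lambda\alpha+\frac1\alpha e^{\alpha(X-P)},\qquad\rho'\le-\frac\lambda2\rho+e^{-\alpha(Y-X)}. \tag{4.3}$$
In particular $\rho$ is bounded. Set $\ell=Y-\max(X,P)$.

### 4.4 Weighted functionals

Choose $\kappa,\varepsilon\in(0,\alpha/2)$ so small that $\kappa\le\frac{\alpha\beta}{2(\alpha+\beta)}$ and, whenever $|c-\alpha|\le\varepsilon$,
$$(c+\kappa)\Big(\alpha-\frac\lambda\alpha\Big)-c^2\le-\frac\lambda2,\qquad\alpha(\alpha-c)\le\frac\lambda2. \tag{4.4}$$
Let $J=\{c:0<|c-\alpha|\le\varepsilon,\ c\ne c_Y\}$. For $c\in J$, put $\chi=e^{c(x-ct)}$ and
$$E=\int\chi\Big(\tfrac12|w_x|^2+V(w)\Big)dx,\qquad D=\int\chi\,|w_t+cw_x|^2dx,\qquad M=\int\chi\,|w|^2dx,$$
$$\Xi=e^{c(X-ct)},\qquad\Pi=e^{c(P-ct)},\qquad R=\Pi^{1+\kappa/c}e^{-\kappa(Y-ct)},\qquad G=M^{1+\kappa/c}e^{-\kappa(Y-ct)}.$$
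Note that $R=\Pi\,e^{-\kappa(Y-P)}$. We add a subscript $c$ when needed, and constants may now depend on $c$.

Since $c<2\alpha$, the bounds (4.2) and maximal $L^2$ regularity for the heat equation apply to $\chi^{1/2}w$. They show that $E$ and $M$ are locally absolutely continuous, and they justify the differentiations below.

**Lemma 4 (basic estimates).** *There is $L_0$ such that, whenever $\ell\ge L_0$,*
$$X\le P+C,\qquad \Xi\le CM,\qquad M\le C\Pi,\qquad E\ge\tfrac\lambda2M-C\Xi, \tag{4.5}$$
$$E'\le-\tfrac12D+C_1R,\qquad|M'|\le2\sqrt{MD},\qquad R'\le-\tfrac\lambda4R+C_2G. \tag{4.6}$$

*Proof.* Choose $L_1$ such that $|z|\le\delta/4$ for $x\le Y-L_1$. Take $L_0\ge L_1$ so large that, when $\ell\ge L_0$, the last bound in (4.2) gives $|w|\le2\delta$ for $x\ge Y-L_1$. Then $|w|\le2\delta$ for all $x\ge X$, so $V(w)\ge\frac\lambda2|w|^2$ there. Since $w$ is bounded, the lower bound on $E$ follows.

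If $X$ is finite, then $|u(X,t)|=\delta$. Since $u_x$ is bounded, $|w|\ge\delta/2$ on an interval of fixed length ending at $X$. This gives $\Xi\le CM$ and, with (4.2), $X\le P+C$. The bound $M\le C\Pi$ follows from (4.2).

Next, $w_t=w_{xx}-\nabla V(w)+f$, where
$$f=\nabla V(w)-A(u)w+\mathbf 1_{x<Y}\,g(u).$$
Where the last term is nonzero, $|w|\ge3\delta/4$. Hence $|f|\le C|w|$ everywhere. For $x<Y$, we also have $f=\nabla V(w)-\nabla V(u)+A(u)z$, so $|f|\le C|z|$. Altogether,
$$|f|\le C\min\big(e^{\beta(x-Y)},\,e^{-\alpha(x-P)}\big).$$
Split the integral at $x=P+\frac{\beta}{\alpha+\beta}(Y-P)$, where the two bounds agree. Since $2\alpha-c\ge\alpha/2$, we obtain
$$\int\chi|f|^2\le C\,\Pi\,e^{-(2\alpha-c)\frac{\beta}{\alpha+\beta}(Y-P)}\le CR.$$
The first two inequalities of (4.6) now follow from
$$E'=-D+\int\chi f\cdot(w_t+cw_x),\qquad M'=2\int\chi\,w\cdot(w_t+cw_x).$$

Finally, (4.3) and (4.4) give $R'\le\big(-\frac\lambda2+Ce^{\alpha(X-P)}\big)R$. If $Ce^{\alpha(X-P)}\le\lambda/4$, we are done. Otherwise $|X-P|\le C$, so $\Pi\le CM$ and $R\le CG$. $\square$

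### 4.5 The corrected energy

**Lemma 5 (monotonicity).** *For each $c\in J$ there are positive constants $k_1,k_2,L_c,T_c$ such that the function*
$$\mathcal L=E+k_1R+\operatorname{sgn}(c_Y-c)\,k_2G$$
*satisfies $\mathcal L'\le-\frac14D$ at almost every time $t\ge T_c$ at which $\ell\ge L_c$.*

*Proof.* Write $G=\theta M$, where $\theta=M^{\kappa/c}e^{-\kappa(Y-ct)}\le Ce^{-\kappa(Y-P)}$. Then
$$G'=(1+\kappa/c)\,\theta M'-\kappa(Y'-c)G.$$
Let $\omega=\kappa|c_Y-c|/2>0$. Since $Y'\to c_Y$ and $\kappa<c$, for large $t$ we have
$$\operatorname{sgn}(c_Y-c)\,G'\le4\theta\sqrt{MD}-\omega G.$$
Take $k_1=4C_1/\lambda$ and $k_2=2k_1C_2/\omega$. By (4.6),
$$\mathcal L'\le-\tfrac12D-\tfrac12k_2\omega G+4k_2\theta\sqrt{MD}\le-\tfrac14D-\big(\tfrac12k_2\omega-16k_2^2\theta\big)G.$$
The last bracket is nonnegative when $\ell$ is large. We choose $L_c\ge L_0$ accordingly. $\square$

By (4.5), $G\le CR$. Hence
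$$|\mathcal L-E|\le C\,\Pi\,e^{-\kappa(Y-P)}. \tag{4.7}$$

**Lemma 6 (negative energy controls the tail).** *Let $c\in J$ with $c<\alpha$. Assume that $t_1\ge T_c$, that $\ell\ge L_c$ on $[t_1,t_2]$, and that $\mathcal L(t_1)<0$. Then $X$ is finite on $[t_1,t_2]$, and on that interval*
$$e^{\alpha(P(t)-X(t))}\le C\big(1+e^{\alpha(P(t_1)-X(t_1))}\big),$$
*with $C$ independent of $t_1$ and $t_2$.*

*Proof.* Since $c<c_Y$, we have $E\le\mathcal L<0$ on $[t_1,t_2]$. By (4.5), $M+|\mathcal L|\le C\Xi$, so $X$ is finite.

For $t_1\le s\le t\le t_2$, Lemma 5 gives $\int_s^tD\le4|\mathcal L(t)|$. Therefore
$$\sqrt{M(s)}\le\sqrt{M(t)}+\sqrt{4(t-s)|\mathcal L(t)|},\qquad\text{and so}\qquad\Xi(s)\le C(1+t-s)\,\Xi(t).$$
This means that
$$X(s)-X(t)\le-c(t-s)+c^{-1}\log\big(C(1+t-s)\big).$$
Insert this in (4.1), restarted at time $t_1$. The result follows because $\alpha^2-\lambda-\alpha c\le-\lambda/2$ by (4.4). $\square$

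**Lemma 7 (passage to the limit).** *Let $\tau_n\to\infty$. Assume that $\ell(\tau_n+s)\to\infty$ locally uniformly in $s$, and that $P(\tau_n)\le X(\tau_n)+C$. Let $\bar u$ be a limit solution along $(X(\tau_n),\tau_n)$. Then*
$$|\bar u(x,s)|+|\bar u_x(x,s)|\le C_se^{-\alpha x},$$
*with $C_s$ locally bounded in $s$. Along the corresponding subsequence, for all $c\in J$ and $s\in\mathbb R$,*
$$\mathcal L_c(\tau_n+s)/\Xi_c(\tau_n)\to\mathcal E_c[\bar u](s).$$

*Proof.* By (4.3) and (4.5), $P'$ is bounded when $\ell\ge L_0$. Hence $P(\tau_n+s)\le X(\tau_n)+C_s$. At those times we also have $|w_t-w_{xx}|\le C|w|$. Interior estimates and (4.2) then give
$$|w|+|w_x|\le C\min\big(1,e^{-\alpha(x-P)}\big).$$
Near $(X(\tau_n),\tau_n)$, the function $z$ tends to $0$ by (4.2), and so does $z_x$ by interior estimates. The translates of $w$ and $w_x$ thus converge to $\bar u$ and $\bar u_x$. Dominated convergence and (4.7) conclude the proof. $\square$

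### 4.6 The sign of the corrected energy

Let $t_n$ be as in Proposition 1. We may pass to subsequences freely. We claim that:

**(S)** The sequence $\tau_n=t_n$ satisfies the hypotheses of Lemma 7. Moreover, for every $c\in J$ and $s\in\mathbb R$, we have $(c-\alpha)\mathcal L_c(t_n+s)\ge0$ for large $n$.

*Proof of (S) under (far).* By (4.3), $\ell\to\infty$. So each $\mathcal L_c$ is eventually nonincreasing.

Let $c<\alpha$, and suppose that $\mathcal L_c\ge0$ for all large $t$. Then $\int^\infty D<\infty$, and (4.6) gives $M\le Ct$. Hence $\Xi\le Ct$ and $\limsup X/t\le c$, which is false. So $\mathcal L_c$ is eventually negative. By Lemma 6, $P\le X+C$ for large $t$.

Let $c>\alpha$. By (4.1), $\limsup P/t\le\alpha$, so $\Pi\to0$. Since $\mathcal L_c\ge-C\Pi$ by (4.5) and (4.7), the eventually nonincreasing function $\mathcal L_c$ is eventually nonnegative. $\square$

*Proof of (S) under (return).* We enclose $t_n$ in a time interval at both ends of which the solution is close to a wave.

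By compactness, for each integer $k$ there is $T(k)$ with the following property. For every $\tau\ge T(k)$, some profile $\phi$ of speed $\alpha$ satisfies
$$|u(Y(t)+\xi,t)-\phi(\xi)|\le1/k\quad\text{for }|\xi|\le2k,\ |t-\tau|\le k^2. \tag{4.8}$$
Choose times $\sigma_n\le t_n$ with $\sigma_n\to\infty$ and $(Y-X)(\sigma_n)$ bounded. Then choose integers $L_n\to\infty$ so slowly that
$$T(L_n)\le\sigma_n,\qquad L_n^2=o(\sigma_n),\qquad 2L_n\le(Y-X)(t_n).$$
Let $[t_n^-,t_n^+]$ be the connected component containing $t_n$ of the closed set $\{Y-X\ge L_n\}$. For large $n$, we have $\sigma_n<t_n^-$ and $t_n^+<\infty$.

Let $\tau_n$ be either endpoint. The maximum of $|u(\cdot,\tau_n)|$ on $[Y-L_n,Y]$ equals $\delta$. Let $\phi_n$ be given by (4.8) with $k=L_n$ and $\tau=\tau_n$. Then $|\phi_n|\le\delta+o(1)$ on $[-L_n,0]$. The last condition in (return) gives $|\phi_n(0)|\le\delta/2+o(1)$. By Lemma 9,
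$$|\phi_n(\xi)|\le(\delta+o(1))\,e^{-\mu_+(\xi+L_n)}+(\delta/2+o(1))\,e^{\mu_-\xi}\quad\text{on }[-L_n,0].$$
For each $\eta>0$, the function $|\phi_n|$ therefore stays below $\delta$ by a fixed margin on $[-L_n+\eta,0]$, when $n$ is large.

It follows that a subsequence of $\phi_n(\cdot-L_n)$ converges to a normalized $\phi\in\Phi_\alpha(0)$. By Lemma 9, $|\phi|>\delta$ immediately to the left of $0$. Hence, by (4.8),
$$X(t)=Y(t)-L_n+o(1)\quad\text{uniformly for }|t-\tau_n|\le L_n^2. \tag{4.9}$$
In particular, $t_n-t_n^-\to\infty$ and $t_n^+-t_n\to\infty$.

We now have $Y-X\ge L_n-1$ on $[t_n^--L_n^2,\,t_n^++L_n^2]$. Since $\rho$ is bounded, (4.3) gives $\rho\le Ce^{-\alpha L_n}$ on $[t_n^--L_n,\,t_n^++L_n]$. Thus $\ell\ge L_n-C$ on that interval, and $P(\tau_n)\le X(\tau_n)+C$.

Lemma 7 and identity (8.2) now give, at both endpoints,
$$\frac{\mathcal L_c(\tau_n)}{\Xi_c(\tau_n)}\to\Big(1-\frac\alpha c\Big)\int e^{c\xi}|\phi'|^2d\xi .$$
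If $c<\alpha$, then $\mathcal L_c(t_n^-)<0$ for large $n$. If $c>\alpha$, then $\mathcal L_c(t_n^+)>0$ for large $n$. By monotonicity, $(c-\alpha)\mathcal L_c>0$ on the whole of $[t_n^-,t_n^+]$. Finally, Lemma 6 with $t_1=t_n^-$ gives $P(t_n)\le X(t_n)+C$. $\square$

### 4.7 End of the proof of Proposition 1

Let $\bar u$ be a limit solution along $(X(t_n),t_n)$. By (S) and Lemma 7,
$$(c-\alpha)\,\mathcal E_c[\bar u](s)\ge0\quad\text{for all }c\in J,\ s\in\mathbb R.$$
The decay of $\bar u$ makes $\mathcal E_c[\bar u](s)$ continuous in $c$, so $\mathcal E_\alpha[\bar u]\equiv0$. It also justifies (1.2) for $\bar u$. Hence $\bar u_t+\alpha\bar u_x\equiv0$.

The profile of $\bar u$ is normalized by the definition of $X$. This proves conclusion 1. Conclusion 2 follows from (4.2), since $P(t_n+s)\le X(t_n)+C_s$. $\square$

## 5 Clusters of fronts and proof of Theorem 2

In this section we assume (only-bist).

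### 5.1 Statement

**Proposition 2 (one cluster).** *Let $m\in\mathcal M$ and $\gamma>0$, and assume that all limit solutions along the line $x=\gamma t$ equal $m$. Let $X$ be the escape point of $(m,\gamma t)$, and assume that $c:=\limsup X/t$ is positive.*

*Then there are $m'\in\mathcal M$ with $V(m')<V(m)$ and $c'\in[0,c)$ such that, for every $\gamma'\in(c',c)$:*

1. *all limit solutions along $x=\gamma't$ equal $m'$, and the escape point $X_1$ of $(m',\gamma't)$ satisfies $\max(0,\limsup X_1/t)=c'$;*
2. *all limit solutions along points of $[\gamma't,\gamma t]$ are waves of speed $c$.*

### 5.2 Resolved sequences

Define
$$\Delta(x,t)=\sup_{\xi\in\mathbb R,\ s\ge-t}e^{-|\xi|-|s|}\,|u_t+cu_x|(x+\xi,t+s).$$
Call a sequence $(y_n,t_n)$ *resolved* if $t_n\to\infty$, $y_n\le\gamma t_n$, and $\sup_{y_n\le x\le\gamma t_n}\Delta(x,t_n)\to0$. Equivalently, all limit solutions along points of $[y_n,\gamma t_n]$ are waves of speed $c$.

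**Lemma 8 (chains).** *Let $(y_n,t_n)$ be resolved. Along a subsequence, there are $k\ge0$, bistable fronts $\phi_i\in\Phi_c(p_i,p_{i-1})$ with $p_0=m$, and points $x_{i,n}$ with $x_{i,n}-x_{i+1,n}\to+\infty$, such that for every $L$,*
$$u(\cdot,t_n)-m-\sum_{i=1}^k\big[\phi_i(\cdot-x_{i,n})-p_{i-1}\big]\to0\quad\text{uniformly on }[y_n-L,\gamma t_n].$$
*In particular, a limit profile along $(y_n,t_n)$ is either a constant in $\mathcal M$ or a bistable front.*

*Proof.* Put $p=m$ and $y_n^+=\gamma t_n$. Let $x_n$ be the smallest point of $[y_n,y_n^+]$ such that $|u-p|\le\delta(p)$ on $[x_n,y_n^+]$. Extract a limit profile $\phi$ along $(x_n,t_n)$.

By Lemma 9, either $\phi\equiv p$ or $\phi\in\Phi_c(p)$. Moreover, limit profiles at points of $[x_n,y_n^+]$ far from both ends stay within $\delta(p)$ of $p$, so they equal $p$. Hence $u-\phi(\cdot-x_n)\to0$ uniformly on $[x_n-L,y_n^+]$.

If $x_n-y_n$ is bounded along a subsequence, we stop. Otherwise $\phi$ is nonconstant, and by (only-bist) its left limit $p'$ belongs to $\mathcal M$. We then repeat the construction with $(p',x_n-L_n)$ in place of $(p,y_n^+)$, where $L_n\to\infty$ slowly. By Lemma 10, each step lowers $V$ by at least $q(c)>0$, so the process stops. $\square$

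Let $\mathcal K$ be the set of constant limit solutions along resolved sequences. It is bounded, and it is closed by a diagonal argument. By Lemma 8 it is contained in $\mathcal M$, whose points are isolated. So **$\mathcal K$ is finite**.

If a front is a limit solution along a resolved sequence, its left limit belongs to $\mathcal K$. To see this, shift $y_n$ slowly to the left.

### 5.3 Proof of Proposition 2

Let
$$H=\tfrac12|u_x|^2-V(u),\qquad\bar H(x,t)=\int_x^{x+1}H(\xi,t)\,d\xi .$$
By (8.1), for a nonconstant wave of speed $c$ we have $\bar H_x<0$ and $\bar H_t=-c\bar H_x$.

For $p\in\mathcal M$, set $\eta(p)=c\,\mu_-\delta(p)^2/8$, with $\mu_-$ as in Lemma 9. That lemma and (8.1) show that every normalized profile in $\Phi_c(p)$ satisfies
$$\bar H(-1)\ge H(0)>-V(p)+\eta(p). \tag{5.1}$$

Call a level $h>-V(m)$ *good* if every sequence $t_n\to\infty$ has a subsequence for which some resolved $(y_n,t_n)$ satisfies $\bar H(y_n,t_n)\ge h$.

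Proposition 1, in case (far) with $Y=\gamma t$, shows that $(X(t_n)-1,t_n)$ is resolved. By (5.1), good levels exist. Let $h^*<\infty$ be their supremum, and put $\mathcal K^*=\{p\in\mathcal K:-V(p)=h^*\}$.

**Step 1: a curve just below the level $h^*$.** Since $\mathcal K$ is finite, we can choose $h\in(-V(m),h^*)$ such that
$$[h,h^*)\cap(-V(\mathcal K))=\emptyset,\qquad h^*-h<\eta(p)\ \text{ for all }p\in\mathcal K.$$
Set $Y(t)=\max\{x\le\gamma t:\bar H(x,t)\ge h\}$. Since $h$ is good, $Y$ is defined for large $t$, and $(Y(t_n),t_n)$ is resolved for every $t_n\to\infty$. Since $h>-V(m)$, we have $Y<\gamma t$ and $\bar H(Y,t)=h$ for large $t$.

No limit solution along $Y$ is constant, because $h\notin-V(\mathcal K)$. Each of them is thus a bistable front $\phi$ of speed $c$. Its left limit $p\in\mathcal K$ satisfies $-V(p)>h$, hence $-V(p)\ge h^*$.

In particular, $\bar H_x(Y,t)\le-1/C$ for large $t$. By the implicit function theorem, as in Lemma 3, $Y$ is $C^1$ and $Y'\to c$.

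We also have the implication
$$p\in\mathcal K^*\ \Longrightarrow\ |\phi-p|<\delta(p)/2\ \text{ on }(-\infty,0]. \tag{5.2}$$
Indeed, $c\int_{-\infty}^0|\phi'|^2=h^*-H(0)\le h^*-h<\eta(p)$. By Lemma 9, reaching the distance $\delta(p)/2$ from $p$ would require at least $\eta(p)$.

**Step 2: the alternative.** For $p\in\mathcal K^*$, let $X_p$ be the escape point of $(p,Y)$. We claim that some $p\in\mathcal K^*$ satisfies
$$Y-X_p\to\infty\qquad\text{and}\qquad\limsup X_p/t<c. \tag{5.3}$$
Suppose not. Then Proposition 1 applies to $(p,Y)$, with $\alpha=c$, for every $p\in\mathcal K^*$. Indeed, if $Y-X_p\to\infty$, then (far) holds with $\alpha=c$. Otherwise (return) holds: a limit profile staying within $\delta(p)$ of $p$ on $(-\infty,0]$ has left limit $p$ by Lemma 9, so (5.2) applies.

Take any $t_n\to\infty$, and extract a limit front along $(Y(t_n),t_n)$, with left limit $p$. There are two cases.

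- If $-V(p)>h^*$, then $(Y(t_n)-L,t_n)$ is resolved for each $L$. For large $L$, the limit of $\bar H$ along it is as close to $-V(p)$ as we wish.
- If $p\in\mathcal K^*$, then $Y(t_n)-X_p(t_n)\to\infty$ by (5.2). By Proposition 1, $(X_p(t_n)-1,t_n)$ is resolved. By (5.1), $\bar H\geq h^*+\eta(p)$ along it for large $n$.

Since $\mathcal K$ is finite, some level above $h^*$ is good. This contradiction proves (5.3).

**Step 3: conclusion.** Let $m'=p$ be as in (5.3), and put $c'=\max(0,\limsup X_p/t)$. Then $V(m')=-h^*<V(m)$.

Given $\gamma'\in(c',c)$, apply Lemma 2 between $Y$ and a line of slope in $(c',\gamma')$. It shows that limit solutions along points $x_n\ge\gamma't_n$ with $Y(t_n)-x_n\to\infty$ equal $m'$. The remaining points of $[\gamma't,\gamma t]$ are covered by Step 1. Finally, $X_1=X_p$ for large $t$. $\square$

### 5.4 Proof of Theorem 2

Take $\gamma>\gamma_0$, with $\gamma_0$ as in Lemma 1, and start from $(m_0,\gamma t)$. Apply Proposition 2 repeatedly, as long as the speed is positive. This produces the points $m_j$ and the strictly decreasing speeds $c_j$.

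Conclusion 1 follows from Lemmas 1 and 2. Conclusion 2 follows from Proposition 2 and Lemma 8, the positions $x_{i,n}$ being located by conclusion 1.

By Lemmas 8 and 10, $V(m_{j-1})-V(m_j)\ge q(c_j)$, where $q$ is positive and nondecreasing. Since $V$ is bounded below, $c_j\to0$ if $N=\infty$.

For the converse, suppose that $c>0$ and that $\phi\in\Phi_c(m)$ is not a bistable front. Then $\phi(x-ct)$ is stable at the right end and violates the conclusion. $\square$

## 6 No invasion implies relaxation

We prove Theorem 3. By symmetry, we may assume $V_0:=V(m_r)\ge V(m_l)$. Subtracting a constant from $V$, we assume $V_0=0$. Put $I(t)=[-\gamma t,\gamma t]$.

By Theorem 2, Lemma 2 and interpolation, there is $\nu>0$ such that
$$|u-m_r|+|u_x|+|u_t|\le Ce^{-2\nu t}$$
at bounded distance from $x=\gamma t$. The same holds with $m_l$ near $x=-\gamma t$.

### 6.1 Finite dissipation

For small $c\ge0$, let
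$$F_c(t)=\int_{I(t)}e^{c(x-ct)}\Big(\tfrac12|u_x|^2+V(u)\Big)dx.$$
When we differentiate $F_c$, all boundary terms are $O(e^{-\nu t})$, uniformly in small $c$, except for a nonpositive multiple of $|V(m_l)|$. Thus $F_c'\le Ce^{-\nu t}$.

If $c>0$, then $V(u)\ge0$ on $[ct/2,\gamma t]$ for large $t$. The integral of the weight over $(-\infty,ct/2]$ tends to $0$. So $\liminf F_c\ge0$, and hence $F_c(t)\ge-Ce^{-\nu t}$ with $C$ independent of $c$. Letting $c\to0$ gives the same bound for $F_0$.

Now write $\mathcal D(t)=\int_{I(t)}|u_t|^2dx$. We have
$$F_0'=-\mathcal D+\gamma V(m_l)+O(e^{-\nu t}).$$
It follows that $V(m_l)=0$, that $\int^\infty\mathcal D<\infty$, and that $F_0$ has a limit $F_\infty\ge0$.

The interior estimate $|u_t(x,t)|^2\le C\int_{t-1}^t\int_{x-1}^{x+1}|u_t|^2$ gives
$$\mathcal D(t)+\sup_{I(t)}|u_t|^2\le C\int_{t-1}^t\mathcal D+Ce^{-\nu t}. \tag{6.1}$$
The right-hand side is integrable and tends to $0$. This proves conclusion 1, and shows that limit solutions along points of $I$ are stationary.

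### 6.2 Width of the centre area and the Hamiltonian

Apply Lemma 3 on $I$, with $c=0$ and $p=m_r$. In case (a), put $X_r=0$. In case (b), put $X_r=X$; then $X_r'$ is square integrable by (6.1). In both cases $X_r=o(\sqrt t)$. Define $X_l$ symmetrically.

Choose $\Lambda=o(\sqrt t)$ with $\Lambda-|X_l|-|X_r|\to\infty$. Apply Lemma 2 between $X_r$ and a line of slope slightly larger than $\gamma$, and likewise on the left. This proves conclusion 2. With interpolation for $u_x$, it also gives
$$\int_{\Lambda\le|x|\le\gamma t}|H|\,dx\to0,\qquad\text{where }H=\tfrac12|u_x|^2-V(u).$$

Let $K(t)=\int_{I(t)}|u_x|^2dx$. Since $H_x=u_x\cdot u_t$, we have
$$K=F_0+\int_IH,\qquad\sup_I|H|\le\sqrt{K\mathcal D}+Ce^{-\nu t}. \tag{6.2}$$
Set $\mathcal B=\{t\ge1:t\,\mathcal D(t)>1\}$. Then $\int_{\mathcal B}dt/t\le\int\mathcal D<\infty$. For $t\notin\mathcal B$,
$$|K-F_0|\le2\Lambda\sqrt{K/t}+o(1)=o(1)\big(1+\sqrt K\big).$$
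Hence $K\to F_\infty$ and $\sup_I|H|\to0$ as $t\to\infty$ outside $\mathcal B$.

A limit profile at such times has $H=0$ and $\phi'\in L^2$. By uniform continuity, $\phi'$ and $\phi''$ tend to $0$ at $\pm\infty$. So do $V(\phi)$ and $\nabla V(\phi)$. This proves conclusion 3.

### 6.3 Removing the exceptional times

Assume that every critical point of level $0$ is a local minimum point. Let $B$ be a closed ball containing the range of $u$. Fix $\epsilon>0$ with $\epsilon\|D^2V\|\le1/4$ on $B$. There is $\eta>0$ such that
$$v\in B,\quad V(v)\ge-\eta\quad\Longrightarrow\quad V(v)+\tfrac\epsilon2|\nabla V(v)|^2\ge0. \tag{6.3}$$
Otherwise, points where $V<0$ would accumulate at a critical point of level $0$.

We use the inequality
$$\partial_x\big(\nabla V(u)\cdot u_x\big)=D^2V(u)u_x\cdot u_x+|\nabla V(u)|^2+\nabla V(u)\cdot u_t\ge-\tfrac1{4\epsilon}|u_x|^2+\tfrac12|\nabla V(u)|^2-\tfrac12|u_t|^2 .$$
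Consider a large time at which $\sup_I|H|\le\eta$. Then $V(u)\ge-H\ge-\eta$ on $I$. Multiply the inequality by $\epsilon$, integrate over $I$, add $F_0$, and use (6.3). We obtain
$$F_0+o(1)\ge\tfrac14K-\tfrac\epsilon2\mathcal D.$$
Thus $K\le4F_\infty+1$ at such a time. By (6.2), $\sup_I|H|\le C\sqrt{\mathcal D}+Ce^{-\nu t}<\eta/2$.

The function $t\mapsto\sup_{I(t)}|H|$ is continuous, and by §6.2 it is below $\eta$ at arbitrarily large times. It therefore stays below $\eta$ for all large $t$. The bounds just obtained then hold for all large $t$, which proves conclusion 4. $\square$

## 7 Proof of Theorem 1

By (fin), $N$ is finite at both ends. By (weak-min), the critical points of level $V_0$ are isolated local minimum points. They are thus finite in number, and Theorem 3 holds with $\mathcal B=\emptyset$.

Theorems 2 and 3 show that finitely many lines through the origin divide the half-plane $t>0$ into sectors with the following properties:

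- in the two outer sectors, $u$ tends uniformly to $m_-$ and $m_+$;
- along each dividing line, $u$ tends to a point of $\mathcal M$;
- in each inner sector $[y_-(t),y_+(t)]$, all limit solutions are waves of one speed $c$.

The speeds increase from left to right. By symmetry, it is enough to treat an inner sector with $c\ge0$. Let $p$ be the limit along $y_+$, and apply Lemma 3. In case (a), this sector contributes no term.

In case (b), each limit profile along $X$ is a normalized element of $\Phi_c(p)$. Its left limit belongs to $\mathcal M$ if $c>0$, by (only-bist), and to $\mathcal M^*$ if $c=0$, by Theorem 3.

The pairs $(\phi(0),\phi'(0))$ of these profiles form the $\omega$-limit set of the bounded continuous curve $t\mapsto(u,u_x)(X(t),t)$. This set is connected. By (disc-front), it is a single point. Let $\phi_1$ be the corresponding profile and $p_1$ its left limit.

Set $y_1=X-L(t)$, where $L$ is continuous and tends to infinity slowly enough. Then $y_1>y_-$, and the limit solutions along $y_1$ equal $p_1$. Moreover,
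$$u-\phi_1(\cdot-X)\to0\quad\text{uniformly on }[y_1,y_+].$$
Indeed, limit profiles at points of $[X,y_+]$ far from both ends equal $p$, by Lemma 9.

Now repeat the argument on $[y_-,y_1]$, with $p_1$ in place of $p$. The process stops after finitely many steps.

- If $c>0$, each step lowers $V$ by at least $q(c)$.
- If $c=0$, each step contributes a fixed positive amount to the bounded quantity $K(t)$, by Lemma 9.

We obtain finitely many profiles. Their positions are $C^1$, their velocities converge to the corresponding speeds, and their mutual distances tend to infinity. The asymptotic pattern they define differs from $u$ by $o(1)$ on each of the intervals above, and hence on $\mathbb R$. $\square$

## 8 Some properties of the profiles

### 8.1 Two identities

Along a profile of speed $c$, the Hamiltonian $H=\frac12|\phi'|^2-V(\phi)$ satisfies
$$H'=-c|\phi'|^2. \tag{8.1}$$
If $c>0$, the boundedness of $H$ gives $\phi'\in L^2$. At $-\infty$, an element of $\Phi_c(m)$ therefore approaches a connected set of critical points, at the level $V(m)-c\int|\phi'|^2$.

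Let $m\in\mathcal M$ with $V(m)=0$, let $\phi\in\Phi_\alpha(m)$, and let $0<c<2\alpha$. Then
$$\int e^{c\xi}\Big(\tfrac12|\phi'|^2+V(\phi)\Big)d\xi=\Big(1-\frac\alpha c\Big)\int e^{c\xi}|\phi'|^2d\xi. \tag{8.2}$$
Indeed, the bracket on the left equals $|\phi'|^2-H$. By (8.1) and integration by parts, $\int e^{c\xi}H=\frac\alpha c\int e^{c\xi}|\phi'|^2$. The integrals converge by Lemma 9, since $\mu_+>\alpha$.

### 8.2 Profiles near a minimum point

**Lemma 9.** *Let $\phi$ be a profile of speed $c\ge0$, and let $m\in\mathcal M$. Put $r=|\phi-m|$ and $\mu_\pm=\frac12\big(\sqrt{c^2+4\lambda}\pm c\big)$.*

1. *If $r\le2\delta$ on $[\xi_1,\xi_2]$, then on that interval*
$$r(\xi)\le r(\xi_1)e^{-\mu_+(\xi-\xi_1)}+r(\xi_2)e^{-\mu_-(\xi_2-\xi)}.$$
2. *If $r\le\delta$ on $[0,\infty)$, then $r'\le-\mu_+r$ there, $\phi-m$ and $\phi'$ are $O(e^{-\mu_+\xi})$, and $\int_0^\infty|\phi'|^2\ge\mu_+r(0)^2/2$.*
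3. *If $r\le\delta$ on $(-\infty,0]$, then $\phi\to m$ at $-\infty$, and $\int_{-\infty}^0|\phi'|^2\ge\mu_-r(0)^2/2$.*
4. *If $r\le\delta$ on $\mathbb R$, then $\phi\equiv m$.*
5. *Assume (weak-min) and $c=0$, and replace $m$ by any $p\in\mathcal M^*$. Then assertion 4 still holds. If $r\le\delta=r(0)$ on $[0,\infty)$, then $r'(0)<0$, $\phi\to p$ at $+\infty$, and $\int_0^\infty|\phi'|^2$ exceeds a positive constant depending only on $p$.*

*Proof.* Where $0<r\le2\delta$, we have $r''+cr'\ge\lambda r$. The maximum principle gives assertion 1.

Letting $\xi_2\to+\infty$, or $\xi_1\to-\infty$, gives $r'\le-\mu_+r$ in case 2, $r'\ge\mu_-r$ in case 3, and $r=0$ in case 4. The decay of $\phi'$ follows from that of $\phi-m$ and the differential equation. The integral bounds follow from $|\phi'|^2\ge r'^2\ge\mu_\pm r|r'|$.

For assertion 5, note that
$$(r^2)''=2|\phi'|^2+2(\phi-p)\cdot\nabla V(\phi)$$
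is positive where $0<r\le\delta$. A bounded convex function is constant on $\mathbb R$ and nonincreasing on $[0,\infty)$. This gives assertion 4 and $r'(0)<0$. The limit of $r$ at $+\infty$ is $0$, since otherwise $(r^2)''$ would be bounded below by a positive constant.

Finally, $\frac12|\phi'|^2=V(\phi)-V(p)$ is bounded below by a positive constant while $\delta/2\le r\le\delta$. This gives the integral bound. $\square$

### 8.3 A lower bound on the drop of the potential

The points of $\mathcal M$ may accumulate, so the following bound has to be uniform in $m$.

**Lemma 10.** *Given a solution $u$, there is a positive nondecreasing function $q$ on $(0,\infty)$ with the following property. If $m\in\mathcal M$, $c>0$, and $\phi\in\Phi_c(m',m)$ is the profile of a limit solution of $u$, then $V(m)-V(m')\ge q(c)$.*

*Proof.* Such profiles take values in a fixed closed ball $B$, and $|\phi''|\le C$. Choose $r_0=r_0(c)>0$, nondecreasing in $c$, such that
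$$\|D^2V(v)-D^2V(v')\|\le c^2/4\quad\text{for }v,v'\in B,\ |v-v'|\le r_0.$$
Let $\xi_0=\sup\{\xi:|\phi(\xi)-m|\ge r_0\}$, possibly $-\infty$.

The function $\psi=e^{c\xi/2}\phi'$ solves $\psi''=\big(c^2/4+D^2V(\phi)\big)\psi$. The matrix is positive on $(\xi_0,\infty)$, so $|\psi|^2$ is convex there. By Lemma 9, $\psi\to0$ at $+\infty$. Hence $|\psi|$ is nonincreasing on $(\xi_0,\infty)$.

Since $\psi\to0$ at $-\infty$ and $\phi$ is nonconstant, $\xi_0$ is finite. Then
$$r_0\le\int_{\xi_0}^\infty|\phi'|\le\frac2c\,|\phi'(\xi_0)|.$$
As $|\phi''|\le C$, we obtain $\int|\phi'|^2\ge(c\,r_0)^3/C$. The result follows from (8.1). $\square$
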